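\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\newcommand{\bd}{\partial}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\Z}{\mathbb{Z}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{convention}{Conventions}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title{Band sums and fusion number one for hyperbolic fibered knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an algorithm that decides whether a hyperbolic fibered knot is a ribbon knot of fusion number one, and whether it is a nontrivial band sum. The algorithm finds every band that turns the knot into a split link, and presents these bands in finitely many families parametrized by Dehn twists.
\end{abstract}

\section{Introduction}

A knot in $S^3$ is \emph{ribbon} if, for some $n$, it can be turned into the $(n+1)$-component unlink by $n$ band surgeries. The least such $n$ is its \emph{fusion number}. No algorithm is known that recognizes ribbon knots and, as far as we know, the problem is open even for $n=1$. A search will find a suitable band if there is one, but there has been no way to know when to stop.

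Knot Floer homology gives lower bounds for the fusion number \cite{JMZ}. For fibered knots, work of Casson and Gordon \cite{CG83}, Casson and Long \cite{CL}, and Agol and Ren \cite{AR} gives an algorithm that decides whether the knot is strongly homotopy-ribbon in some homotopy $4$-ball. That algorithm does not produce bands in $S^3$. The distinction matters, since a knot with strong homotopy fusion number one can have arbitrarily large fusion number \cite{HKP}. Lackenby's algorithm for finding exceptional surgery curves \cite{La} requires slopes at distance at least two, whereas a band corresponds to an integral surgery.

In this paper we solve the one-band problem for hyperbolic fibered knots. Let $K$ be a fibered knot with fiber $F$ of genus $g$ and monodromy $h$. A band that turns $K$ into a split link can be moved into $F$, where the surgery cuts $F$ along an arc $\alpha$. We write $L_\alpha$ for the resulting link, and call $\alpha$ a \emph{splitting arc} if $L_\alpha$ is split.

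Section \ref{sec:prelim} collects the results that we quote. In Section \ref{sec:arcs} we associate to $\alpha$ a sequence of triples $(S_\ell,a_\ell,\Phi_\ell)$, $0\le \ell\le k$, called its \emph{descent}. Here $S_\ell$ is a surface of genus $g-\ell$, $a_\ell$ is a curve in it, and $\Phi_\ell$ is a homeomorphism of it.

\begin{thm}\label{thm:descent}
The arc $\alpha$ is a splitting arc if and only if $a_k$ is separating and $\Phi_k(a_k)=a_k$. In that case the genera of the components of $L_\alpha$ are the genera of the two sides of $a_k$.
\end{thm}

This criterion is close to earlier work. Kobayashi \cite{Ko89,Ko92} described fibered band sums by means of pre-fiber surfaces, and showed that the summands are fibered. Buck, Ishihara, Rathbun and Shimokawa \cite{BIRS} read the effect of cutting $F$ from the intersections of $\alpha$ with $h(\alpha)$; the first test in the descent is their condition that $\alpha$ be clean and non-alternating. Gompf, Scharlemann and Thompson \cite{GST} used a similar test for reducible surgeries in surface bundles.

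Theorem \ref{thm:descent} treats one arc at a time. The new difficulty is to treat all arcs at once, and Section \ref{sec:bound} contains the main step.

\begin{thm}\label{thm:bound}
Suppose $K$ is hyperbolic and $g\ge2$, and let $\mu$ be a pants decomposition of $F$. One can compute a number $B$ such that every essential splitting arc has an image $\alpha$ under a power of $h$ with $d_Y(\alpha,\mu)\le B$ for all non-annular subsurfaces $Y\subseteq F$ to which $\alpha$ projects.
\end{thm}

This leaves only twisting about annuli unbounded. In Section \ref{sec:families} we run the descent with the numbers of twists as unknowns.

\begin{thm}\label{thm:families}
Given a hyperbolic fibered knot, one can compute finitely many families of essential splitting arcs of the form
$$T_{z_1}^{\ell_1(n)}\cdots T_{z_s}^{\ell_s(n)}(\alpha_0),\qquad n\in\Z^r,$$
where the $T_{z_i}$ are Dehn twists and the $\ell_i$ are integer affine functions, such that every essential splitting arc is the image of a member of one of them under a power of $h$. The genera of the components of $L_\alpha$ are constant on each family, and can be computed.
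\end{thm}

In Section \ref{sec:decide} we deduce our main result. Band sums of split links are discussed further in \cite{BM}.

\begin{thm}\label{thm:main}
There is an algorithm which, given a hyperbolic fibered knot $K$ in $S^3$, decides
\begin{enumerate}
\item whether $K$ is a ribbon knot of fusion number one, and
\item whether $K$ is a nontrivial band sum of two knots.
\end{enumerate}
\end{thm}

We do not settle these questions for knots that are not fibered or not hyperbolic.

\section{Preliminaries}\label{sec:prelim}

\begin{convention}
Surfaces are compact and oriented. Their homeomorphisms preserve orientation and fix the boundary pointwise. Curves are simple, closed, and taken up to isotopy. Two curves are \emph{disjoint} if their geometric intersection number $i(\cdot,\cdot)$ is zero, and otherwise they \emph{meet}. We write $S/a$ for the result of compressing $S$ along $a$.
\end{convention}

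We use freely that intersection numbers and images of curves under mapping classes are computable.

\subsection{Band surgeries}

Write $\chi(L)$ for the largest Euler characteristic of a Seifert surface for $L$.

\begin{thm}[\cite{ST,HS}; see also {\cite[Section 4]{BIRS}}]\label{thm:taut}
If $L'$ is obtained from $L\subset S^3$ by a coherent band surgery and $\chi(L')>\chi(L)$, then the band lies in a Seifert surface for $L$ of Euler characteristic $\chi(L)$.
\end{thm}

If $K$ is a band sum of a split link $K_1\sqcup K_2$, then $g(K)\ge g(K_1)+g(K_2)$ \cite{Ga,Sc}, and so $\chi(K_1\sqcup K_2)>\chi(K)$. A fiber is the unique Seifert surface of minimal genus. Hence every expression of a fibered knot as a band sum comes from a splitting arc. An inessential arc gives the trivial band sum of $K$ with an unknot.

\subsection{Compression bodies}

Let $S$ be connected with nonempty boundary, and let $a\subset S$ be a curve that does not bound a disk. A \emph{meridian} of a compression body is an essential curve in its outer boundary that bounds a disk. We need two standard facts.

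\begin{enumerate}
\item[(C1)] Attach a $2$-handle to $S\times I$ along $a$. Every meridian of the result is either $a$ or the boundary of a one-holed torus containing $a$. This follows from an outermost arc argument; see \cite[Section 2]{BV}.
\item[(C2)] Let $W$ be the union of two nontrivial compression bodies along their outer boundary $S$. If every meridian of one meets every meridian of the other, then $W$ is irreducible and both inner boundaries are incompressible in $W$ \cite{CG87}.
\end{enumerate}

\subsection{Subsurface projections}

\begin{definition}[see \cite{MM}]
A \emph{domain} is a connected essential subsurface $Y$ other than an annulus or a pair of pants. A multicurve \emph{cuts} $Y$ if it cannot be isotoped off $Y$, and otherwise it \emph{misses} $Y$. If $\gamma$ and $\gamma'$ cut $Y$, then $d_Y(\gamma,\gamma')$ is the diameter of the union of their projections $\pi_Y(\gamma)$ and $\pi_Y(\gamma')$ to the curve graph of $Y$. For the annulus with core $z$ we write $d_z$. Two subsurfaces \emph{overlap} if the boundary of each cuts the other.
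\end{definition}

Two domains are disjoint, nested or overlapping. There is an explicit universal constant $\kappa\ge1$ for which the following hold, for both domains and annuli \cite{MM,Be,Ru}.

\begin{enumerate}
\item[(P1)] If $\gamma$ and $\gamma'$ cut $Y$, then $d_Y(\gamma,\gamma')\le\kappa\,(i(\gamma,\gamma')+1)$. If they cross $Y$ in disjoint arcs, then $d_Y(\gamma,\gamma')\le\kappa$.
\item[(P2)] If $Y$ and $Z$ overlap and $\gamma$ cuts both, then $d_Y(\gamma,\bd Z)\le\kappa$ or $d_Z(\gamma,\bd Y)\le\kappa$.
\item[(P3)] If $\gamma$ meets $z$, then $d_z(\gamma,T_z^m\gamma)\ge|m|-\kappa$. Also $d_z(\gamma,T_{z'}^m\gamma)\le\kappa$ for every $z'\neq z$ disjoint from $z$.
\end{enumerate}

When $g\ge 2$, geodesic triangles in the curve graph of $F$ are $\delta$-slim for an explicit integer $\delta$ \cite{HPW}. There is also an explicit $\tau=\tau(g)>0$ such that $d_F(v,h^nv)\ge\tau|n|$ for every vertex $v$ and every pseudo-Anosov $h$ \cite{GT}.

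\section{Cutting arcs that give split links}\label{sec:arcs}

\begin{definition}
A \emph{triple} $(S,a,\Phi)$ consists of a connected surface $S$ with two boundary components, a curve $a$ that does not bound a disk, and a homeomorphism $\Phi$ of $S$. Let $M(S,a,\Phi)$ be the result of surgery on $a$, with the surface framing, in the mapping torus of $\Phi$.
\end{definition}

Put $b=\Phi(a)$, and let $W$ be $S\times[0,1]$ with $2$-handles attached along $a\times\{0\}$ and $b\times\{1\}$. Then $M(S,a,\Phi)$ is obtained from $W$ by gluing $S/a$ to $S/b$ by the map $\varphi$ that $\Phi$ induces.

Fix a surface $\wh F$ obtained by attaching an orientable $1$-handle to $F$, and extend $h$ over the handle by the identity. We keep the name $h$ for the extension. Slide the ends of $\alpha$ to the feet of the handle, and close $\alpha$ up along the core to a curve $x_0$. Put $x_j=h^j(x_0)$.

\begin{lem}\label{lem:exterior}
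The exterior of $L_\alpha$ is $M(\wh F,x_0,h)$.
\end{lem}

\begin{proof}
The open book $(\wh F,h)$ is obtained from $(F,h)$ by removing small balls about the two feet and gluing in $S^2\times I$. This takes place in a ball neighborhood $U$ of $\alpha$, and turns $U$ into a punctured $S^1\times S^2$ in which $x_0$ is a circle factor. Surgery on $x_0$ turns it back into a ball.

The page crosses the punctured $S^1\times S^2$ in an annulus with core $x_0$, and the surgery compresses this annulus to two disks. Each disk is bounded by an arc of the binding and an arc of $F\cap\bd U$. So the binding becomes the boundary of $F$ cut along $\alpha$.
\end{proof}

Suppose $a$ and $b$ are disjoint, distinct and non-separating. Let $\bar a\subset S/b$ and $\bar b\subset S/a$ be their images. Each component of $S/(a\cup b)$ contains as many scars of $a$ as of $b$. So there is a homeomorphism $\sigma\colon S/b\to S/a$ that takes $\bar a$ to $\bar b$ and induces a map of $S/(a\cup b)$ isotopic to the identity. We choose $\sigma$ to depend only on $a$ and $b$, and call $(S/b,\bar a,\varphi\sigma)$ the \emph{successor} of $(S,a,\Phi)$.

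\begin{lem}\label{lem:step}
Suppose $M=M(S,a,\Phi)$ is the exterior of a two-component link $L\subset S^3$. Then one of the following holds.
\begin{enumerate}
\item The curves $a$ and $b$ meet, and $L$ is not split.
\item The curve $a$ is separating and equal to $b$. The link $L$ is split, and the components of $S/a$ are fibers for its components.
\item The curves $a$ and $b$ are disjoint, distinct and non-separating, and the successor also has manifold $M$.
\end{enumerate}
\end{lem}

\begin{proof}
A link exterior in $S^3$ contains no closed non-separating surface. Since $W$ is connected, $S/a$ therefore has no closed component. So if $a$ is separating, it separates the two components of $\bd S$.

Suppose $a$ meets $b$. If they do not lie in a common one-holed torus, then (C1) shows that every meridian on one side of $S$ meets every meridian on the other. By (C2), $W$ is irreducible and $S/a$ and $S/b$ are incompressible, so $M$ is irreducible. If they lie in a one-holed torus $T$, then $\bd T$ bounds a disk on each side. The resulting sphere expresses $M$ as the connected sum of a closed manifold and an irreducible surface bundle. In either case, no sphere separates the two components of $\bd M$.

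Suppose $a$ and $b$ are disjoint. If $a$ is separating, then $a$ and $b$ cut off the same genus next to each boundary component, so $a=b$. Whenever $a=b$, the annulus $a\times[0,1]$ and the cores of the $2$-handles form a sphere. This sphere must separate, so $a$ is separating and $M$ is the connected sum of the mapping tori of the two components of $S/a$. This is (2).

In the remaining case, interchange the order of the two handles of $W$. This exhibits $W$ as two compression bodies glued along $S/(a\cup b)$. Now cut $M$ along that surface instead of along $S/b$. The result is $(S/b)\times I$ with $2$-handles attached along $\bar a$ and $\varphi(\bar b)$, and the gluing map is induced by $\varphi\sigma$.
\end{proof}

\begin{definition}
The \emph{descent} of $\alpha$ starts with $(S_0,a_0,\Phi_0)=(\wh F,x_0,h)$ and passes to the successor for as long as case (3) holds. Each step lowers the genus by one, so it ends with a triple $(S_k,a_k,\Phi_k)$, where $k\le g$. We put $b_\ell=\Phi_\ell(a_\ell)$.
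\end{definition}

\begin{proof}[Proof of Theorem \ref{thm:descent}]
By Lemmas \ref{lem:exterior} and \ref{lem:step}, $M(S_k,a_k,\Phi_k)$ is the exterior of $L_\alpha$, and the last triple is in case (1) or (2) of Lemma \ref{lem:step}.
\end{proof}

We will also need to see the descent from the original surface. Let $N_\ell\subset\pi_1\wh F$ be the normal closure of $x_1,\dots,x_\ell$.

\begin{lem}\label{lem:bodies}
For $0\le\ell\le k$ there is a compression body $C_\ell$ with outer boundary $\wh F$ and inner boundary $S_\ell$ such that $\ker(\pi_1\wh F\to\pi_1C_\ell)=N_\ell$. In $C_\ell$, the curves $a_\ell$ and $b_\ell$ are homotopic to $x_0$ and $x_{\ell+1}$, respectively.
\end{lem}

\begin{proof}
Write $C[c]$ for $C$ with a $2$-handle attached along a curve $c$ in its inner boundary. Put $C_0=\wh F\times I$ and $C_{\ell+1}=C_\ell[b_\ell]$. We add to the induction the statement that $h$ extends to a homeomorphism $H\colon C_\ell[a_\ell]\to C_\ell[b_\ell]$ which restricts to $\varphi_\ell$ on the inner boundary. All of this is clear for $\ell=0$.

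Assume it for some $\ell<k$. The kernel for $C_{\ell+1}$ is $N_{\ell+1}$, and $a_{\ell+1}=\bar a_\ell$ is homotopic to $x_0$. The curve $\bar b_\ell$ is homotopic to $x_{\ell+1}$ in $C_\ell[a_\ell]$, so $b_{\ell+1}=H(\bar b_\ell)$ is homotopic to $x_{\ell+2}$ in $C_{\ell+1}$. Finally, $C_{\ell+1}[a_{\ell+1}]=C_\ell[a_\ell][\bar b_\ell]$, and $H$ extends over the last handle to give the next homeomorphism.
\end{proof}

\section{Subsurface projections of splitting arcs}\label{sec:bound}

Throughout this section $h|_F$ is pseudo-Anosov, $g\ge2$, and $\alpha$ is an essential splitting arc. We regard the domains of $F$, including $F$ itself, as domains of $\wh F$. Then $d_Y(\alpha,\mu)=d_Y(x_0,\mu)$. Note that $\mu$ cuts every domain of $F$, and that no $x_j$ lies in $F$.

The proof of Theorem \ref{thm:bound} borrows the idea of Magnus's proof of the Freiheitssatz. Suppose $x_0$ has large projection to some translates of a domain. The first and last of these translates play the role of the letters with the least and greatest subscripts, and we show that they survive every compression in the descent.

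\subsection{Domains in compression bodies}

A loop, not necessarily simple, \emph{avoids} a domain $Y$ if it is freely homotopic off $Y$.

\begin{lem}\label{lem:wall}
Let $C$ be a compression body with outer boundary $\wh F$ and connected inner boundary $S$, and let $N=\ker(\pi_1\wh F\to\pi_1C)$. Let $Y$ be a domain that is $\pi_1$-injective in $C$, and suppose $N$ is normally generated by curves that miss $Y$.
\begin{enumerate}
\item $C$ is obtained from $S\times I$ by attaching $0$- and $1$-handles away from a vertical product $Y\times I$. This identifies $Y$ with a domain of $S$.
\item Let $\gamma\subset\wh F$ be a curve in minimal position with $\bd Y$ that is not contained in $Y$. Suppose $\gamma$ is homotopic in $C$ to a curve $\bar\gamma\subset S$, and that no essential loop of $\wh F$ contained in $\gamma\cup Y$ lies in $N$. Then, up to isotopy, $\bar\gamma$ crosses $Y$ in the same, possibly empty, set of essential arcs as $\gamma$.
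\item Let $c\subset S$ be a curve that meets $\bd Y$. If a loop in $\wh F$ avoids $Y$ and is null-homotopic in $C[c]$, then it lies in $N$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\Delta$ be a maximal collection of disjoint, non-parallel compressing disks whose boundaries lie off $Y$. Any other disk whose boundary lies off $Y$ can be surgered along outermost arcs of $\Delta$ into disks that are disjoint from $\Delta$ and still lie off $Y$. By maximality, its boundary is in the normal closure of $\bd\Delta$. So $\bd\Delta$ normally generates $N$, and $\Delta$ cuts $C$ into balls and $S\times I$. Since $Y$ is $\pi_1$-injective, it does not lie on a ball.

(2) The annuli $\bd Y\times I$ are incompressible, and they split $\pi_1C$ as a graph of groups. Put $\bar\gamma$ in minimal position with $\bd Y$ in $S$. We claim that neither $\gamma$ nor $\bar\gamma$ has a subarc, between consecutive crossings of the annuli, that is homotopic into an annulus rel endpoints.

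Such a subarc of $\gamma$ would close up along $\bd Y$ to a loop in $N$. By hypothesis this loop is trivial in $\wh F$, contradicting minimal position. The same argument applies to $\bar\gamma$, because $S$ is $\pi_1$-injective in $C$.

Thus both loops are cyclically reduced. Since they are freely homotopic, they cross $Y\times I$ in the same sequence of homotopy classes of arcs. If $\gamma$ lies outside $Y$, it follows in the same way that $\bar\gamma$ lies outside $Y$ or is parallel to $\bd Y$.

(3) We first show that each component of $S-Y$ is $\pi_1$-injective in $S\cup_cD^2$. If not, the loop theorem and (C1) give a curve off $Y$ that is either $c$ or the boundary of a one-holed torus $T$ containing $c$. The first is impossible. In the second case $Y\subset T$, since $c$ cuts $Y$. The only domain in $T$ is $T$ itself, so $c$ is disjoint from $\bd Y$, a contradiction.

By (1), $C$ deformation retracts to $S\cup\Gamma$, where $\Gamma$ is a graph attached at points of $S-Y$. Our loop is homotopic into $(S-Y)\cup\Gamma$. If it is nontrivial there, write it in reduced form as a product of edges of $\Gamma$ and paths in $S-Y$. By the previous paragraph, it remains reduced and nontrivial in $(S\cup_cD^2)\cup\Gamma\simeq C[c]$.
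\end{proof}

\subsection{Translates of a domain}

\begin{lem}\label{lem:axis}
One can compute a number $D$, independent of $\alpha$, such that $d_F(x_n,\mu)\le D$ for some $n$.
\end{lem}

\begin{proof}
Choose $q$ with $q\tau>4\delta$, and put $f=h^q$. Fix a component $u$ of $\mu$, and choose $m\ge q\kappa$ with $d_F(u,fu)\le m$; this can be done by (P1). Let $v\in\pi_F(x_0)$. By Lemma \ref{lem:step}, $x_0$ and $x_1$ are disjoint, so $d_F(v,fv)\le m$. After applying a power of $f$ to $\alpha$, we may assume that $\rho=d_F(v,u)\le d_F(v,f^nu)$ for all $n$.

Suppose $\rho>2m+4\delta+1$, and let $p$ be a middle vertex of a geodesic $[v,u]$. Geodesic quadrilaterals are $2\delta$-slim, so $p$ is within $2\delta$ of a point $p'$ of $f[v,u]$. Put $s=d_F(fv,p')-d_F(v,p)$. Then
$$\rho\le d_F(v,fu)\le\rho-s+2\delta,\qquad \rho\le d_F(fv,u)\le\rho+s+2\delta.$$
So $d_F(p',fp)=|s|\le2\delta$, and $d_F(p,fp)\le4\delta<q\tau$. This is a contradiction, so we may take $D=2m+4\delta+1+2\kappa$.
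\end{proof}

Replacing $\alpha$ by $h^n(\alpha)$ does not change $L_\alpha$, so from now on we assume $d_F(x_0,\mu)\le D$. For a proper domain $Y$ of $F$, put $w(Y)=d_Y(x_0,\mu)$ if $x_0$ cuts $Y$, and $w(Y)=0$ otherwise. We fix the following computable constants:
\begin{itemize}
\item $t_0=\kappa(D+2)$;
\item an integer $R\ge\max\{g+1,(2D+2)/\tau\}$;
\item an upper bound $e$ for $d_Y(\mu,h^i\mu)$, over all domains $Y$ of $F$ and all $|i|\le2R(R+1)$, as provided by (P1);
\item $t_1=t_0+e+5\kappa$.
\end{itemize}

\begin{lem}\label{lem:range}
If $w(h^iY)>t_0$ and $w(h^{i'}Y)>t_0$, then $|i-i'|\le R$.
\end{lem}

\begin{proof}
Join a component $u$ of $\mu$ to a curve of $\pi_F(x_0)$ by a geodesic, which has length at most $D$. The second curve is disjoint from $x_0$. If every vertex of the geodesic cut $h^iY$, then (P1) would give $w(h^iY)\le t_0$. So some vertex misses $h^iY$.

Let $y$ be a component of $\bd Y$ that is not peripheral in $F$. We have shown that $d_F(h^iy,u)\le D+1$, and the same holds for $i'$. Hence $\tau|i-i'|\le2D+2$.
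\end{proof}

\begin{lem}\label{lem:overlap}
Suppose $w(Z)>t_1$ and $|m|\le2R$. If $x_0$ misses $h^mZ$, then $h^mZ$ is disjoint from $Z$.
\end{lem}

\begin{proof}
Put $Z_n=h^{nm}Z$. The domains $Z_0$ and $Z_1$ are distinct and homeomorphic, so they are not nested. Suppose they overlap. Then $Z_n$ and $Z_{n+1}$ overlap for every $n$. Since $x_0$ is disjoint from $\bd Z_1$, we have $d_{Z_0}(\bd Z_1,\mu)>t_1-\kappa$. Applying $h^{nm}$ gives
$$d_{Z_n}(\bd Z_{n+1},\mu)>t_1-\kappa-e=t_0+4\kappa\qquad\text{for }-(R+1)\le n\le0.$$

We show by descending induction that $w(Z_n)>t_0+3\kappa$ for these $n$. This holds for $n=0$; assume it for $n+1$. By the display and (P2), $d_{Z_{n+1}}(\bd Z_n,\mu)\le\kappa$. So $d_{Z_{n+1}}(\bd Z_n,x_0)>\kappa$. By (P1), $x_0$ cuts $Z_n$, and then (P2) gives $d_{Z_n}(\bd Z_{n+1},x_0)\le\kappa$. The display now gives $w(Z_n)>t_0+3\kappa$.

The cases $n=0$ and $n=-(R+1)$ together contradict Lemma \ref{lem:range}.
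\end{proof}

\subsection{The bound}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
Put $A=e+2\kappa$ and $B=t_1+(R+2)A$. Then $d_F(x_0,\mu)\le D\le B$. Suppose that $w(Y^*)>B$ for some proper domain $Y^*$.

By Lemma \ref{lem:range}, at most $R+1$ of the numbers $w(h^iY^*)$ exceed $t_1$. So there is a $t$ with $t_1\le t\le B-A$ such that none of them lies in $(t,t+A]$. Among the translates $h^iY^*$ with $w>t+A$, let $Y$ be the one with least $i$ and $Y'$ the one with greatest $i$. Then $Y'=h^rY$ with $0\le r\le R$. Put $Y_j=h^jY$ and $Y'_j=h^jY'$, so that $x_j$ cuts both $Y_j$ and $Y'_j$. These domains have two further properties.

\begin{enumerate}
\item[(W1)] Let $1\le j\le R$. Either $x_j$ misses $Y_0$, or $d_{Y_0}(x_0,x_j)>\kappa$. Either $x_0$ misses $Y'_j$, or $d_{Y'_j}(x_0,x_j)>\kappa$.
\item[(W2)] Let $|i-j|\le R$, and let $Z$ be $Y_i$ or $Y'_i$. If $x_j$ misses $Z$, then $Z$ is disjoint from $Y_j$ and from $Y'_j$.
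\end{enumerate}

For (W1), if $x_j$ cuts $Y$, then $d_Y(x_j,\mu)\le w(h^{-j}Y)+e\le t+e$, whereas $d_Y(x_0,\mu)>t+e+2\kappa$. The statement for $Y'$ is symmetric. Property (W2) is Lemma \ref{lem:overlap}, translated by $h^j$.

We now prove the following by induction on $\ell$, for $0\le\ell\le k$.

\begin{enumerate}
\item[(A$_\ell$)] For $1\le j\le\ell$, the curve $x_j$ misses $Y_0$, and $x_0$ misses $Y'_j$.
\item[(B$_\ell$)] No essential loop in $N_\ell$ avoids each of $Y_1,\dots,Y_\ell$. No essential loop in $N_\ell$ avoids each of $Y'_1,\dots,Y'_\ell$.
\end{enumerate}

Both are trivial for $\ell=0$. Assume them for some $\ell\le k$, and let $Z$ be either $Y_0$ or $Y'_{\ell+1}$. The translates of (A$_\ell$) show that $x_1,\dots,x_\ell$ miss $Z$. By (W2), $Z$ is disjoint from $Y_j$ and $Y'_j$ for $1\le j\le\ell$. They also show that $x_{\ell+1}$ misses $Y_1,\dots,Y_\ell$, while $x_0$ misses $Y'_1,\dots,Y'_\ell$.

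Realize the curves as geodesics in a hyperbolic metric, and the domains as slightly shrunken subsurfaces with geodesic boundary. Then every loop in $x_{\ell+1}\cup Z$ avoids $Y_1,\dots,Y_\ell$, and every loop in $x_0\cup Z$ avoids $Y'_1,\dots,Y'_\ell$. By (B$_\ell$), neither union contains an essential loop in $N_\ell$. So Lemma \ref{lem:wall} applies to $C_\ell$ and $Z$. Together with Lemma \ref{lem:bodies}, it gives:
\begin{equation}\label{eq:same}
\text{in $S_\ell$, the curves $a_\ell$ and $b_\ell$ cross $Z$ in the same arcs as $x_0$ and $x_{\ell+1}$.}
\end{equation}

Since $\alpha$ is a splitting arc, $a_\ell$ and $b_\ell$ are disjoint. So if both $x_0$ and $x_{\ell+1}$ cut $Z$, then $d_Z(x_0,x_{\ell+1})\le\kappa$. As $\ell+1\le g+1\le R$, property (W1) gives (A$_{\ell+1}$).

Suppose $\ell<k$. By \eqref{eq:same}, $a_\ell$ meets $\bd Y_0$. The kernel for $C_\ell[a_\ell]$ is the normal closure of $x_0,\dots,x_\ell$. By Lemma \ref{lem:wall}(3), a loop in this normal closure that avoids $Y_0,\dots,Y_\ell$ lies in $N_\ell$, and so it is inessential by (B$_\ell$). Applying $h$ gives the first half of (B$_{\ell+1}$). The second half follows in the same way from $C_\ell[b_\ell]$, because $b_\ell$ meets $\bd Y'_{\ell+1}$. This completes the induction.

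Finally, take $\ell=k$. Since $a_k=b_k$, statement \eqref{eq:same} says that $x_{k+1}$ crosses $Y_0$ in the same arcs as $x_0$. But $x_0$ cuts $Y_0$, and we have just proved (A$_{k+1}$), which says that $x_{k+1}$ misses $Y_0$. This contradiction proves the theorem.
\end{proof}

\section{Dehn twist families of arcs}\label{sec:families}

\begin{definition}
A \emph{twist word} on a surface is a family of mapping classes
$$\Phi(n)=T_{z_1}^{\ell_1(n)}\cdots T_{z_s}^{\ell_s(n)}\,\psi,\qquad n\in\Z^r,$$
where the curves $z_i$ and the mapping class $\psi$ are fixed, and the $\ell_i$ are integer affine functions. A \emph{substitution} is a change of parameter by an integer affine map $\Z^{r'}\to\Z^r$, where $r'\ge0$.
\end{definition}

Since $\psi T_z=T_{\psi(z)}\psi$, products and inverses of twist words are twist words.

\subsection{Arcs with bounded projections}

The next lemma is an effective form of a consequence of the hierarchies of Masur and Minsky \cite{MM}. We include the short proof.

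\begin{lem}\label{lem:pants}
Let $P$ be a pants decomposition of a surface $V$. Let $\nu$ be a multicurve with $d_Y(P,\nu)\le B'$ for every domain $Y\subseteq V$ that it cuts. Then $P$ can be changed into a pants decomposition containing $\nu$ by a number of elementary moves that is bounded by a computable function of $B'$ and the topological type of $V$.
\end{lem}

\begin{proof}
We induct on the complexity of $V$. For a one-holed torus or a four-holed sphere, the elementary moves are the edges of the curve graph, and there is nothing to prove.

Otherwise, let $c$ be a component of $\nu$. Take a tight geodesic $v_0,\dots,v_d=c$ with $v_0\in P$ and $d\le B'$; see \cite{MM}. Suppose a bounded number of moves has produced a pants decomposition $P_i\supset v_i$. By (P1), the numbers $d_Y(P_i,\nu)$ are still computably bounded.

Let $Y\subset V-v_i$ be a domain cut by $v_{i+1}$. Every later vertex $v_j$ cuts $Y$. For $j=i+2$, this is because $v_{i+1}$ is the boundary of the subsurface filled by $v_i$ and $v_{i+2}$. For $j\ge i+3$, it is because $v_j$ is at distance at least $3$ from $v_i$. Hence $d_Y(v_{i+1},c)\le\kappa d$, and so $d_Y(P_i,v_{i+1})$ is bounded.

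The inductive hypothesis, applied to the components of $V-v_i$, now gives $P_{i+1}\supset v_{i+1}$. When $c$ has been reached, apply the inductive hypothesis to the components of $V-c$.
\end{proof}

\begin{lem}\label{lem:list}
Suppose $g\ge2$. Given $B$, one can compute finitely many pairs $(\Psi,\alpha_0)$, each consisting of a twist word on $F$ and an essential arc, with the following property. Every essential arc $\alpha$ with $d_Y(\alpha,\mu)\le B$ for all domains $Y$ that it cuts is isotopic to some $\Psi(n)(\alpha_0)$.
\end{lem}

\begin{proof}
A neighborhood of $\alpha\cup\bd F$ is a pair of pants. Let $\nu$ be the union of its two boundary curves other than $\bd F$. Since $\nu$ is disjoint from $\alpha$, Lemma \ref{lem:pants} applies with $B'=B+\kappa$. So $\nu$ lies in a pants decomposition $P$ that is a computably bounded number of moves from $\mu$. The decomposition $P$ determines $\alpha$, as the unique essential arc with both ends on $\bd F$ in the pair of pants adjacent to $\bd F$.

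Up to powers of $T_z$, there are at most two elementary moves that replace a given curve $z$. So the neighbors of $\Psi(n)P_0$ have the form $\Psi(n)T_z^mP_1$, with $z\in P_0$ and $P_1$ in a computable finite list. By induction, the pants decompositions within a given number of moves of $\mu$ lie in finitely many computable families $\Psi(n)P_0$.
\end{proof}

\subsection{Disjointness in a family}

The ping-pong argument in the next proof is that of Clay, Leininger and Mangahas \cite{CLM}; see also \cite{Kb,Ru}.

\begin{lem}\label{lem:pingpong}
Let $a$ be a curve and $\Phi(n)$ a twist word on a surface $S$ with two boundary components. One can compute finitely many substitutions whose images together form the set of $n$ for which $\Phi(n)(a)$ is disjoint from $a$. After each substitution,
$$\Phi(n)=\Xi'(n)\,\psi\,\Xi(n),$$
where $\psi$ is constant, and $\Xi$ and $\Xi'$ are products of affine powers of twists about curves disjoint from $a$.
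\end{lem}

\begin{proof}
We maintain an expression $\Phi=\Xi'\,T_{z_1}^{\ell_1}\cdots T_{z_s}^{\ell_s}\,\psi\,\Xi$, starting with $\Xi$ and $\Xi'$ empty, and we induct on $s$. Put $b=\psi(a)$. Then $\Phi(a)$ is disjoint from $a$ exactly when $T_{z_1}^{\ell_1}\cdots T_{z_s}^{\ell_s}(b)$ is. If $s=0$, this is a single test.

Each of the following operations lowers $s$.
\begin{enumerate}
\item[(i)] If $z_i$ is disjoint from $a$ and from $z_1,\dots,z_{i-1}$, move its twist into $\Xi'$.
\item[(ii)] If $z_i$ is disjoint from $b$ and from $z_{i+1},\dots,z_s$, move its twist into $\Xi$, where it becomes a twist about $\psi^{-1}(z_i)$.
\item[(iii)] If $z_i=z_j$ for some $i<j$, and this curve is disjoint from all of the curves between them, combine the two twists.
\end{enumerate}

Suppose that $s\ge1$ and that none of these applies. By (i), every $z_i$ is essential and non-peripheral. For each $z\in\{z_1,\dots,z_s\}$, choose a curve $u_z$ that meets $z$, and put $\theta_z(\gamma)=d_z(\gamma,u_z)$. Use (P1) to compute an upper bound $Q$ for $\theta_z(\gamma)$, over all such $z$ and all $\gamma\in\{a,b,z_1,\dots,z_s\}$ that meet $z$. Put
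$$c_i=Q+\kappa(s+1-i),\qquad m_0=c_1+Q+\kappa+1.$$

We claim that $\Phi(n)(a)$ meets $a$ whenever $|\ell_i(n)|\ge m_0$ for all $i$. Fix such an $n$, and put $\gamma_i=T_{z_i}^{\ell_i}\cdots T_{z_s}^{\ell_s}(b)$ and $\gamma_{s+1}=b$. Say that $z$ \emph{leads at} $i$ if $z=z_j$ for some $j\ge i$ and $z$ is disjoint from $z_i,\dots,z_{j-1}$. We prove the following by descending induction on $i$.
\begin{quote}
If $z$ leads at $i$, then $\gamma_i$ meets $z$ and $\theta_z(\gamma_i)\ge m_0-c_i$. Otherwise, $\gamma_i$ is disjoint from $z$ or $\theta_z(\gamma_i)\le c_i$.
\end{quote}
This is clear for $i=s+1$. The inductive step has three cases.

First let $z=z_i$. By (iii), $z$ does not lead at $i+1$. We check that $\gamma_{i+1}$ meets $z$. If $z$ is disjoint from all later $z_j$, then it meets $b$ by (ii), and hence it meets $\gamma_{i+1}$. Otherwise, let $j>i$ be least such that $z_j$ meets $z$. Then $d_{z_j}(\gamma_j,z)\ge m_0-c_j-Q>\kappa$, so $\gamma_j$ meets $z$, and the intervening twists preserve this. Hence $\theta_z(\gamma_{i+1})\le c_{i+1}$, and (P3) gives $\theta_z(\gamma_i)\ge m_0-c_i$.

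Next let $z\ne z_i$ be disjoint from $z_i$. Then $z$ leads at $i$ if and only if it leads at $i+1$. The twist about $z_i$ preserves intersection numbers with $z$, and by (P3) it changes $\theta_z$ by at most $\kappa$.

Finally let $z$ meet $z_i$, so that $z$ does not lead at $i$. By the first case, $d_{z_i}(\gamma_i,z)>\kappa$. So $\gamma_i$ meets $z$, and (P2) gives $\theta_z(\gamma_i)\le Q+\kappa\le c_i$.

By (i), $z_1$ meets $a$. Since $z_1$ leads at $1$, we have $d_{z_1}(\gamma_1,a)\ge m_0-c_1-Q>\kappa$. So $\gamma_1$ meets $a$, which proves the claim.

Thus every solution satisfies one of the finitely many equations $\ell_i(n)=m$ with $|m|<m_0$. The integer solutions of such an equation form either the empty set or the image of a computable substitution. After this substitution the $i$th twist is constant. Move it to the right into $\psi$, conjugating the later twists. This lowers $s$.
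\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:families}]
Let $\alpha$ be an essential splitting arc. If its descent had $k=0$, then $h$ would fix $x_0$, and hence also $\pi_F(x_0)$. This is impossible for a pseudo-Anosov map, so $k\ge1$. If $g=1$, this would make $L_\alpha$ the unlink. But then $K$ is the figure-eight knot, which is not ribbon, so the list is empty.

Assume $g\ge2$. By Theorem \ref{thm:bound} and Lemma \ref{lem:list}, we can compute finitely many families $\Psi(n)(\alpha_0)$ that contain an image of every essential splitting arc under a power of $h$. It remains to pick out the splitting arcs in one such family.

Put the ends of $\alpha_0$ at the feet of the handle, and let $a\subset\wh F$ be the corresponding curve. By Lemma \ref{lem:exterior}, the link obtained from $\Psi(n)(\alpha_0)$ has exterior
$$M\bigl(\wh F,\;a,\;\Psi(n)^{-1}h\Psi(n)\bigr).$$
So it suffices to treat a family of link exteriors $M(S,a,\Phi(n))$ in which $S$ and $a$ are fixed and $\Phi(n)$ is a twist word. We do this by recursion on the genus of $S$.

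Apply Lemma \ref{lem:pingpong}. For $n$ outside the images of the substitutions, the link is not split, by Lemma \ref{lem:step}(1). Now make one of the substitutions. Since $\Xi'(n)$ preserves $a$, conjugating by it does not change the manifold. So we may replace $\Phi(n)$ by $\psi\,\Theta(n)$, where $\Theta=\Xi\,\Xi'$ is a product of twists about curves disjoint from $a$. The curve $b=\psi(a)$ is now independent of $n$, and it is disjoint from $a$.

If $a=b$, then Lemma \ref{lem:step}(2) shows that every link in the family is split, and that its components have the genera of the components of $S/a$. We record the family, with all the substitutions made so far, together with these genera.

Otherwise Lemma \ref{lem:step}(3) applies. The successor is
$$\bigl(S/b,\;\bar a,\;\bar\psi\,\bar\Theta(n)\,\sigma\bigr).$$
Here $\bar\psi\colon S/a\to S/b$ is induced by $\psi$, and $\bar\Theta(n)$ is obtained from $\Theta(n)$ by regarding its curves as curves in $S/a$. The surface, the curve, $\bar\psi$ and $\sigma$ are all independent of $n$. So this is again a family of the same kind, on a surface of smaller genus.

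The recursion branches finitely at each step and has depth at most $g+1$, so it terminates.
\end{proof}

\section{Recognition of band sums and of fusion number one}\label{sec:decide}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $K$ is given by a diagram, we first find $F$ and $h$. To do so, list all products of Dehn twists on surfaces with one boundary component. Compare each mapping torus with the exterior of $K$, matching meridians, by the homeomorphism algorithm for Haken manifolds with boundary pattern \cite{Ma}. This stops because $K$ is fibered.

Now compute the families of Theorem \ref{thm:families}. By Section \ref{sec:prelim}, every expression of $K$ as a band sum comes from a splitting arc, and an inessential arc gives a trivial band sum. An essential splitting arc has $k\ge1$, so both summands have genus less than $g$ and the band sum is nontrivial. Hence $K$ is a nontrivial band sum if and only if the list of families is not empty.

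Since $K$ is a nontrivial knot, it has fusion number one if and only if $L_\alpha$ is the unlink for some essential arc $\alpha$. This happens if and only if some family on the list has both genera equal to zero. In that case, any member of the family gives a band.
\end{proof}

\begin{rem}
The same list decides whether there is a ribbon concordance with a single band to $K$ from some other knot. This happens exactly when some family has at least one genus equal to zero.
\end{rem}

\begin{rem}
Hyperbolicity is used only to know that $h$ is pseudo-Anosov. For other fibered knots, a version of Theorem \ref{thm:bound} would have to be stated modulo the centralizer of $h$, and we have not proved one. We also do not know whether a family in Theorem \ref{thm:families} can contain infinitely many non-isotopic bands.
\end{rem}

\end{document}
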